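\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Coniveau and nearby cycles]{Coniveau, nearby cycles and points over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parindent0cm
\parskip5pt

\begin{abstract}
We give a short proof of Esnault's theorem on rational points in the reductions of a variety of coniveau $\ge 1$ over a local field. The point is detected on the given model, however singular, by the trace of one lift of Frobenius.
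\end{abstract}
\maketitle

{\bf Version fran\c{c}aise abr\'eg\'ee.}
Notons $R$ l'anneau des entiers d'un corps local $K$, et $k$ son corps r\'esiduel, fini de cardinal $q$. Nous simplifions la preuve de l'\'enonc\'e suivant, d\^u \`a Esnault \cite{E07} en caract\'eristique nulle et \`a Esnault et Xu \cite{EX} en g\'en\'eral.

{\bf Th\'eor\`eme:} {\it Si $X/K$ est projective, lisse, absolument irr\'eductible, et si sa cohomologie $\ell$-adique est de coniveau $\ge 1$ en tout degr\'e $\ge 1$, tout mod\`ele $\sX/R$ de $X$ est l'image, par un $R$-morphisme projectif, d'un sch\'ema $\sY$ v\'erifiant $|\sY(k)|\equiv 1$ modulo $q$.}

{\bf Corollaire:} {\it L'ensemble $\sX(k)$ n'est pas vide.}

Nous commen\c{c}ons par le corollaire. La trace altern\'ee d'un rel\`evement de Frobenius sur $H^*(\bar X)$ est congrue \`a $1$ modulo $q$. Or elle serait nulle si $\sX(k)$ \'etait vide, d'apr\`es la formule des traces appliqu\'ee aux cycles proches. Le th\'eor\`eme en r\'esulte, et des \'eclatements explicites permettent m\^eme de prendre pour $\sY$ un mod\`ele de $X$.

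\section{Introduction}

Throughout, $K$ is a local field, $R$ is its ring of integers, and $k$ is its residue field, finite with $q$ elements. A {\it model} of a projective variety $X/K$ is a flat projective $R$-scheme with generic fibre $X$. A bar denotes base change to an algebraic closure $\bar K$ of $K$, or to its residue field $\bar k$. Cohomology has coefficients in $\Q_\ell$, for a prime $\ell\nmid q$. The group $H^i(\bar X)$ is {\it supported in codimension} $\ge 1$ if each of its classes vanishes on $\bar U$ for some dense open $U\subset X$.

When $X$ is smooth and absolutely irreducible and this holds for all $i\ge 1$, Esnault proved that $|\sX(k)|\equiv 1$ mod $q$ for every regular model $\sX$ \cite[Theorem~1.1]{E06}. She then treated arbitrary models in characteristic $0$ \cite[Theorem~1.1]{E07}, and Esnault and Xu extended that result to positive characteristic \cite[Theorem~1.1]{EX}. This note gives a simpler proof of the theorem on arbitrary models, in all characteristics at once. The last assertion below is an addition to the original statement.

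\begin{thm}\label{thm1.1}
Suppose that $X/K$ is smooth, projective and absolutely irreducible, and that $H^i(\bar X)$ is supported in codimension $\ge 1$ whenever $i\ge 1$. Then every model $\sX$ of $X$ receives a projective surjective $R$-morphism $\sigma:\sY\to\sX$ with
$$|\sY(k)|\equiv 1 \mod q.$$
Moreover, $\sY$ can be taken to be a model of $X$, and $\sigma$ to be an isomorphism away from one closed point of $\sX$.
\end{thm}

\begin{cor}\label{cor1.2}
For $X$ as above, $\sX(k)\neq\emptyset$ for all models $\sX$.
\end{cor}

In \cite{E07} and \cite{EX}, the scheme $\sY$ is the quotient of a regular scheme by a finite group, provided by de Jong's equivariant alterations \cite{dJ97}. Its special fibre is compared with its generic fibre over the maximal unramified extension of $K$, by means of Gabber's purity theorem \cite{Fu}. That generic fibre must in turn be compared with $X$. Finally one invokes \cite[Theorem~1.5]{E06}, by which coniveau forces Frobenius eigenvalues to be divisible by $q$.

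We keep only this last ingredient, and we prove the corollary first. Divisibility shows that a lift of Frobenius has nonzero alternating trace on $H^*(\bar X)$. By the trace formula for nearby cycles, this trace is a sum indexed by $\sX(k)$. So $\sX(k)$ is not empty. As the terms of the sum never have to be computed, the singularities of $\sX$ play no role, and Gabber's theorem, equivariant alterations and both comparisons drop out. The passage from a point to the congruence is elementary. We also include a proof of the divisibility, which is the only place where an ordinary alteration is needed.

{\it Acknowledgment of sources:} The route from coniveau to points through divisibility is Esnault's \cite{E03}, \cite{E06}. Claims \ref{claim2.1} and \ref{claim2.2} are known: see \cite[Theorem~1.5 and Appendix]{E06} and \cite[\S2]{Zh}. Their reduction to the weight spectral sequence follows the method of \cite{Oc} and \cite[\S3]{E06}. Formula \eqref{2.3} is a standard tool in the study of bad reduction, see for instance \cite{HN}. The trace formula of \cite{NS} detects points in a similar way, with tame monodromy in place of Frobenius. Changing a point count by gluing or contracting is in the spirit of Koll\'ar's example \cite[\S3.3]{BE} and of \cite[\S3]{EX}. What we have not found in the literature is the use of \eqref{2.3} to prove Theorem \ref{thm1.1}, and the blow-up of Claim \ref{claim2.4}.

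\section{Proof of Theorem \ref{thm1.1}}

Let $F\in\Gal(\bar k/k)$ be the geometric Frobenius, and fix a lift $\Phi$ of $F$ in $G_K=\Aut(\bar K/K)$. It acts on $\Q_\ell(-1)$ by $q$. Write $\bar\Z\subset\bar\Q_\ell$ for the ring of algebraic integers, and put
\begin{equation}\label{2.1}
L(X)=\sum_i(-1)^i\Tr\big(\Phi\,|\,H^i(\bar X)\big).
\end{equation}
Besides Poincar\'e duality and the usual formalism of \'etale cohomology, we use the following classical results.
\begin{itemize}
\item[(i)] {\it Alterations} \cite[Theorem~6.5]{dJ96}. For an integral projective $K$-scheme $V$, there are a finite extension $K'/K$, a smooth projective $K'$-variety $W$ with a strictly semi-stable model over the integers of $K'$, and a surjective, generically finite $K$-morphism $W\to V$.

\item[(ii)] {\it Weight spectral sequence} \cite[Satz~2.10]{RZ}. For such a $W$, the cohomology $H^*(W\otimes_{K'}\bar K)$ is the abutment of a $G_{K'}$-equivariant spectral sequence whose $E_1$-terms are finite sums of groups $H^a(S\otimes_{k'}\bar k)(-c)$. Here $c\ge 0$, and $S$ is smooth and projective over the residue field $k'$ of $K'$.

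\item[(iii)] {\it Integrality over finite fields} \cite[XXI, 5.5.3]{SGA7}. For such an $S$, the geometric Frobenius of $k'$ acts on $H^a(S\otimes_{k'}\bar k)$ with eigenvalues in $\bar\Z$.

\item[(iv)] {\it Nearby cycles} \cite[XIII, \S\S1--2]{SGA7}, \cite[Th.~finitude, 3.2]{SGA4h}. Let $\sX/R$ be proper, with generic fibre $X$ and special fibre $A$. The sheaves $R^b\Psi\Q_\ell$ on $\bar A$ are constructible and almost all zero. They carry a continuous action of $G_K$ covering its action on $\bar A$, and there is a $G_K$-equivariant spectral sequence
\begin{equation}\label{2.2}
E_2^{ab}=H^a(\bar A,R^b\Psi\Q_\ell)\Longrightarrow H^{a+b}(\bar X).
\end{equation}

\item[(v)] {\it Trace formula} \cite[Rapport, 3.2]{SGA4h}. For a constructible $\Q_\ell$-sheaf $\sF$ on a proper $k$-scheme $A$,
$$\sum_a(-1)^a\Tr\big(F\,|\,H^a(\bar A,\sF)\big)=\sum_{x\in A(k)}\Tr(F\,|\,\sF_{\bar x}).$$
\end{itemize}

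\begin{claim}\label{claim2.1}
Let $V$ be a quasi-projective $K$-scheme of dimension $\le n$. Every eigenvalue $\lambda$ of $\Phi$ on $H^*_c(\bar V)$ satisfies $q^n/\lambda\in\bar\Z$.
\end{claim}

\begin{proof}
We use induction on $n$, starting with the empty scheme. Let $V_0\subset V$ be open, with complement $Z$ of dimension $<n$. By induction and the exact sequence
$$\cdots\to H^{i-1}_c(\bar Z)\to H^i_c(\bar V_0)\to H^i_c(\bar V)\to H^i_c(\bar Z)\to\cdots,$$
the claims for $V$ and for $V_0$ are equivalent. So we may shrink $V$ until its components are disjoint, and then compactify each of them. As nilpotents do not matter, we may assume that $V$ is integral and projective of dimension $n$.

Take $f:W\to V$ as in (i). It is finite and flat over a dense open $V_0\subset V$. There the trace map \cite[XVII, 6.2.3]{SGA4} makes $\Q_\ell$ a direct summand of $f_*\Q_\ell$, so $H^*_c(\bar V_0)$ embeds in $H^*_c(\overline{f^{-1}V_0})$. It therefore suffices to treat the $K$-scheme $W$.

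Up to nilpotents, $\bar W$ is the disjoint union of the varieties $W\otimes_{K',\tau}\bar K$, for the $K$-embeddings $\tau:K'\to\bar K$. Choose $m\ge 1$ such that $\Phi^m$ is the identity on every $\tau(K')$. Then $\Phi^m$ preserves each of these varieties and lifts a positive power of the geometric Frobenius of $k'$. By (ii) and (iii), its eigenvalues on $H^*(\bar W)$ lie in $\bar\Z$. If $\lambda$ is an eigenvalue of $\Phi$ on $H^*(\bar W)$, then $(q^n/\lambda)^m$ is an eigenvalue of $\Phi^m$ by Poincar\'e duality. Hence $q^n/\lambda\in\bar\Z$.
\end{proof}

From now on $X$ is as in Theorem \ref{thm1.1}, $d$ is its dimension, and $\sX$ is a model.

\begin{claim}\label{claim2.2}
One has $L(X)\in 1+q\bar\Z$. In particular $L(X)\neq 0$.
\end{claim}

\begin{proof}
Let $i\ge 1$. Since $H^i(\bar X)$ has finite dimension, the restriction $H^i(\bar X)\to H^i(\bar U)$ is zero for a single dense open $U\subset X$. Its dual $H^{2d-i}_c(\bar U)\to H^{2d-i}(\bar X)$ is zero too. So $H^{2d-i}(\bar X)$ embeds in $H^{2d-i}(\bar D)$, where $D=X\setminus U$ has dimension $\le d-1$.

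If $\lambda$ is an eigenvalue of $\Phi$ on $H^i(\bar X)$, then $q^d/\lambda$ is one on $H^{2d-i}(\bar X)$, hence on $H^{2d-i}(\bar D)$. Claim \ref{claim2.1} gives $\lambda/q=q^{d-1}/(q^d/\lambda)\in\bar\Z$. The remaining group $H^0(\bar X)=\Q_\ell$ contributes $1$ to \eqref{2.1}. Finally $0\notin 1+q\bar\Z$, because $1/q\notin\bar\Z$.
\end{proof}

\begin{claim}\label{claim2.3}
The set $\sX(k)$ is not empty.
\end{claim}

\begin{proof}
As $\Gal(\bar k/k)=\hat\Z$, the assignment $F\mapsto\Phi$ extends to a continuous homomorphism splitting $G_K\to\Gal(\bar k/k)$. The resulting action of $\Gal(\bar k/k)$ descends $R^b\Psi\Q_\ell$ to a constructible sheaf on $A=\sX\otimes k$, on whose cohomology $F$ acts as $\Phi$. Now \eqref{2.2} and (v) give
\begin{equation}\label{2.3}
L(X)=\sum_{x\in\sX(k)}\ \sum_b(-1)^b\Tr\big(\Phi\,|\,(R^b\Psi\Q_\ell)_{\bar x}\big).
\end{equation}
The left side is nonzero by Claim \ref{claim2.2}, so the sum is not empty.
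\end{proof}

This proves Corollary \ref{cor1.2}. It also proves the theorem as stated in \cite{E07} and \cite{EX}: take for $\sY$ the disjoint union of $\sX$ and of $(q-1)(|\sX(k)|-1)$ copies of one of its $k$-points. To obtain a $\sY$ which is a model, we replace a $k$-point by a projective space with two points glued together.

\begin{claim}\label{claim2.4}
Let $d\ge 1$ and $x\in\sX(k)$. There is a blow-up $\sX'\to\sX$, with centre supported at $x$, whose fibre over $x$ has exactly $q+\dots+q^d$ rational points.
\end{claim}

\begin{proof}
Let $g_0=T_0^3+T_1^3$, and let $g_1,\dots,g_N$ be the cubic monomials in $T_0,\dots,T_d$ other than $T_0^3$ and $T_1^3$. These forms have no common nontrivial zero over any field, so they define a morphism $g:\PP^d\to\PP^N$ over $\Z$. It identifies the coordinate points $e_0=(1:0:\dots:0)$ and $e_1=(0:1:\dots:0)$. At any other point $z\in\PP^d(\bar k)$, some quadratic monomial $M\neq T_0^2,T_1^2$ is nonzero. Then $MT_0,\dots,MT_d$ are among the $g_j$, so $z$ is the only preimage of $g(z)$. In particular $z$ is $k$-rational if $g(z)$ is. Thus $g(\PP^d_k)$ has $|\PP^d(k)|-1=q+\dots+q^d$ rational points.

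The local ring $\sO=\sO_{\sX,x}$ is a domain of dimension $d+1$. Let $\mathfrak m$ be its maximal ideal and $t=(t_0,\dots,t_d)$ a system of parameters. Let $P\subset\PP^d_{\sO}$ be the closure of the point $(t_0:\dots:t_d)$ of the generic fibre. Parameters are analytically independent \cite[Theorem~14.5]{Ma}: a form over $\sO$ which vanishes at $t$ has all its coefficients in $\mathfrak m$. In other words, $P$ contains the whole closed fibre $\PP^d_k$.

The ideal $(g_0(t),\dots,g_N(t))$ has the same radical $\mathfrak m$ as $(t_0,\dots,t_d)$, so it defines a closed subscheme of $\sX$ supported at $x$. Let $\sX'$ be the blow-up of this subscheme. Over $\Spec\sO$, it is the closure of $(g_0(t):\dots:g_N(t))$ in $\PP^N_{\sO}$, which equals $g(P)$ because $g$ is proper. Its fibre over $x$ is therefore $g(\PP^d_k)$ as a set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
If $d=0$, then $\sX=\Spec R$ and we take $\sY=\sX$. Otherwise choose $x\in\sX(k)$ by Claim \ref{claim2.3}, and form $\sX'$ as in Claim \ref{claim2.4}. It is integral and projective over $R$ with generic fibre $X$, hence is again a model. It satisfies
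$$|\sX'(k)|\equiv|\sX(k)|-1 \mod q,$$
and it has a $k$-point above $x$, at which the construction can be repeated. After at most $q-1$ steps we reach a model $\sY$ with $|\sY(k)|\equiv 1$ mod $q$. The composite $\sigma:\sY\to\sX$ is projective, surjective, and an isomorphism over $\sX\setminus\{x\}$.
\end{proof}

\section{Remarks}

It is asked in \cite[\S3]{E07} whether $|\sX(k)|\equiv 1$ mod $q$ for all models, and a normal counterexample is given in \cite[Theorem~1.2]{EX}. Claim \ref{claim2.4} shows that, if normality is not required, every residue class modulo $q$ occurs among the models of any $X$ of positive dimension as in Theorem \ref{thm1.1}. On the other hand, by Claim \ref{claim2.2}, the congruence does hold in $\bar\Z$ for every model once each point is weighted by its local term in \eqref{2.3}.

The proof in \cite{E07} gives information beyond the statement of the theorem: its birational $\sY$ has quotient singularities, and satisfies the congruence over every finite extension $k'$ of $k$. We claim neither property for our model $\sY$, and we do not reprove the congruence for regular models of \cite{E06}. If $\sigma$ is only required to be projective and surjective, Claim \ref{claim2.3} does handle all $k'$ at once. Indeed, the nodal cubic $C\subset\PP^2_R$ with equation $uvw=u^3+v^3$ has exactly $|k'|$ points over $k'$. For $x\in\sX(k)$, the scheme $\sY=(\sX\times_RC)\sqcup\{x\}$ thus has $|\sY(k')|=1+|k'|\cdot|\sX(k')|$.

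\end{document}
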